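# Controlling the Size of the Simes Test under Vanishing Gaussian Correlations: Every Level, No Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Simes test underlies the procedures of Hochberg, Hommel, and Benjamini and Hochberg. For two-sided Gaussian tests with an arbitrary correlation matrix, its size is conjectured to be at most the nominal level $\alpha$, and the best published dimension-free bound is $e\alpha$. Even asymptotic validity at a fixed level has been unclear when correlations vanish too slowly for Poisson approximation. We prove that no rate is needed. If all correlations are at most $r$ in absolute value, the size is at most $\alpha(1+Cr^{1/8})$, for every level and every number of tests. The same bound allows each test a growing number of arbitrarily correlated neighbors. For homogeneous models, such as stationary fields on a torus, asymptotic validity holds as soon as the mean squared correlation tends to zero. The proof splits the ranks into two ranges, with convexity used in one and approximate monotonicity in the other. The exact finite-sample conjecture remains open.

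## 1 Introduction

Deciding whether any of a large number of hypotheses is false is a basic task in multiple testing, and the test of Simes (1986) is a standard tool for it. Its validity implies familywise error control for the procedures of Hochberg (1988) and Hommel (1988), as well as the simultaneous false discovery bounds of Goeman and Solari (2011). Its size is also the false discovery rate (FDR) of the procedure of Benjamini and Hochberg (1995) under the global null.

We work with *two-sided Gaussian tests*,
$$X\sim \mathcal N(\theta,\Sigma),\qquad p_i=2\bar\Phi(|X_i|),\qquad i=1,\dots,n,\tag{1}$$
where $\bar\Phi=1-\Phi$ and $\Sigma=(\rho_{ij})$ is a correlation matrix, possibly singular. The $i$th null hypothesis is $\theta_i=0$.

**Example.** In a long time series or a smoothed image, each statistic is strongly tied to its neighbors and faintly tied to everything else. The faint correlations can have both signs and can decay very slowly, for instance like $1/\log\log h$ at distance $h$.

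With $p_{(1)}\le\dots\le p_{(n)}$, the size of the Simes test is
$$F_\Sigma(\alpha)=\mathbb P_{\theta=0}\big[\,p_{(j)}\le j\alpha/n\text{ for some }j\,\big].\tag{2}$$

Under independence $F_\Sigma(\alpha)=\alpha$. The inequality $F_\Sigma(\alpha)\le\alpha$ holds under positive dependence conditions (Sarkar, 1998; Benjamini and Yekutieli, 2001), which two-sided $p$-values need not satisfy. When signals are present, FDR control can fail in model (1) (Dobriban, 2026; Lei, 2026). Under the global null the question is open.

Zhang (2026) proved exact validity at levels below an $n$-dependent cutoff, and for large $n$ when $\Sigma$ is sparse or has small independent blocks. Wei (2026) proved that
$$F_\Sigma(\alpha)\le e\alpha\qquad\text{for all }n,\ \Sigma,\ \alpha.\tag{3}$$
Wei also obtained a constant near one at levels that are small relative to the dimension or the Gaussian width. Shang and Guo (2026) gave dimension-free FDR bounds under inverse-logarithmic decay of correlations.

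At a fixed level, the classical route to asymptotic validity is Poisson approximation of the smallest $p$-values (see Clarke and Hall, 2009). It rests on Berman's (1964) condition that distant correlations are $o(1/\log n)$, and it fails beyond that scale (Mittal and Ylvisaker, 1975). For general $p$-values, convergence of the empirical distribution is not sufficient either (Gontscharuk and Finner, 2013). It is therefore natural to ask whether the Simes test is asymptotically valid when Gaussian correlations vanish at an arbitrary rate.

We answer this question affirmatively, with a relative error that is uniform in the level. For homogeneous models we need only that the mean squared correlation tends to zero.

### 1.1 Organization of the paper

- Section 2 replaces the Simes statistic by a sequence of smoothed statistics.
- Section 3 states the size bound and reduces it to four lemmas.
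- Section 4 extends the bound to homogeneous models.
- Section 5 explains the role of each half of the argument and the limits of the result.
- Section 6 concludes.

The appendix contains the remaining proofs.

## 2 Splitting the Simes Statistic

Throughout, $\theta=0$ unless stated otherwise, and $C$ denotes an absolute constant that may change from line to line. In this section and in all lemmas and propositions,
$$0<r\le10^{-8},\qquad s=r^{1/8}\le\tfrac1{10},\qquad 0<\alpha\le e^{-s}.$$

### 2.1 Exceedance Counts

Write $X_i=\langle u_i,g\rangle$, with unit vectors $u_i$ and a standard Gaussian vector $g$. Let
$$\psi(x)=-\log\big(2\bar\Phi(|x|)\big),\qquad Y_i=\psi(X_i)=-\log p_i .$$
The function $\psi$ is even and convex, and each $Y_i$ is standard exponential. For real $b$, set
$$\omega(b)=\frac{\alpha e^b}{n},\qquad R(b)=\omega(b)\,\#\{i:Y_i\ge b\}.$$
If $p_{(j)}\le j\alpha/n$, then $R(b)\ge1$ at $b=\log(n/(j\alpha))$. This value of $b$ lies in $[s,L]$, where $L=\log(n/\alpha)$.

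### 2.2 Two Types of Smoothed Statistics

Define
$$M(b)=\int_0^\infty e^{-t}R(b+t)\,dt=\omega(b)\sum_i(Y_i-b)_+,$$
$$T(b)=\frac{\int_0^s e^{-t}R(b+t)\,dt}{1-e^{-s}}=\frac{\omega(b)}{1-e^{-s}}\sum_i\min\{(Y_i-b)_+,s\}.$$
Up to scaling, $M$ is the statistic used by Wei (2026). It is an even convex function of $g$. The statistic $T$ is even and follows $R$ closely, but it is not convex. Put $b_k=ks$, $M_k=M(b_k)$ and $T_k=T(b_k)$.

**Proposition 1 (Relations among the Statistics).**

1. If $R(b)\ge1$ for some $b\ge s$, then $T_k\ge1-2s$ for $k=\lfloor b/s\rfloor-1$.
2. For every $k$, $\;M_k-M_{k+1}=(1-e^{-s})(T_k-M_{k+1})$.

### 2.3 Conditioning on One Test

Let $x(y)\ge0$ solve $\psi(x)=y$. We call
$$g_i(y)=g-X_iu_i+x(y)u_i,\qquad y\ge0,$$
the *$i$th line*. At the point $g_i(y)$, the $j$th test statistic equals $Z_j+\rho_{ij}x(y)$, where the residual $Z_j=X_j-\rho_{ij}X_i$ does not depend on $y$.

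For a bounded even function $H$, let
$$m_H(y)=\frac1n\sum_i\mathbb E\,H(g_i(y)).$$
Let $\xi,\xi',\xi''$ be independent standard exponential variables, with $\xi'$ conditioned to lie in $[0,s]$. Put $\Gamma=\xi+\xi''$. The vector $g-X_iu_i$ is symmetric and independent of $X_i$, so $\mathbb E[HR(b)]=\alpha\,\mathbb E\,m_H(b+\xi)$ for $b\ge0$. Hence
$$\mathbb E[HM(b)]=\alpha\,\mathbb E\,m_H(b+\Gamma),\qquad \mathbb E[HT(b)]=\alpha\,\mathbb E\,m_H(b+\xi+\xi').\tag{4}$$
In particular, both statistics have mean $\alpha$.

### 2.4 The Split Sequence

Fix integers $0\le k_0\le N$. Let $S_0,\dots,S_J$ be the list
$$M_0,\dots,M_{k_0},\;T_{k_0},\dots,T_N,$$
with no $M$ terms when $k_0=0$. We call the first part the *bulk* and the second the *edge*.

Let $\chi$ equal $1$ on $(-\infty,1-4s]$, equal $0$ on $[1-3s,\infty)$, and be linear in between. Define
$$H_j=\chi\big(\max_{l\le j}S_l\big),\qquad H_{-1}=1 .$$

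The bulk should end before strongly correlated neighbors carry much weight. To measure this, let
$$R^i(b)=\omega(b)\,\#\{j:|\rho_{ij}|>r,\ Y_j\ge b\}.$$
The $i$th line is *crowded at $y$* if, at the point $g_i(y)$, we have $R^i(b)>r^2$ for some $0\le b\le\min(y,b_{k_0})$. Let $q(y,y')$ be the probability, averaged over $i$, that the $i$th line is crowded somewhere in $[y,y']$. Set
$$Q=\sum_{k=0}^{k_0}\mathbb E\,q(b_k,\,b_{k+1}+\Gamma),$$
with $Q=0$ when $k_0=0$.

## 3 Size Control of the Simes Test

**Theorem 1 (Size under Small Correlations).** *There is an absolute constant $C$ with the following property. Let $0<r<1$. Suppose each row of $\Sigma$ has at most $D$ entries, counting the diagonal, that exceed $r$ in absolute value. Assume either*

- *(a) $D=1$, with $n$ arbitrary; or*
- *(b) $n\ge16$ and $\log(D/r)\le\sqrt r\,\log n/\log\log n$.*

*Then*
$$F_\Sigma(\alpha)\le\alpha\,(1+Cr^{1/8})\qquad\text{for all }0<\alpha<1 .$$

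The leading constant is optimal, since independence gives $F_\Sigma(\alpha)=\alpha$.

**Corollary 1 (No Rate Is Needed).** *Consider a centered stationary Gaussian field on $\mathbb Z^d$ with unit variance, whose correlation tends to zero at infinity. For every $\varepsilon>0$ there is $n_0$ such that the Simes test on any set of at least $n_0$ sites has size at most $(1+\varepsilon)\alpha$, at every level $\alpha$.*

Indeed, for each $r$ only finitely many lags have absolute correlation above $r$, so (b) holds for large $n$.

Both results also apply when $\theta$ is arbitrary and the assumptions concern only the true nulls. The Hochberg and Hommel procedures make a false rejection only if the Simes test rejects the intersection of the true nulls. Their familywise error therefore obeys the same bounds.

We now describe the proof. If $H_j<H_{j-1}$, then $S_j>1-4s$. Summation by parts gives
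$$(1-4s)(1-H_J)\le\sum_{j=0}^J(H_{j-1}-H_j)S_j\le S_0+\sum_{j<J}H_j\,(S_{j+1}-S_j).\tag{5}$$
Since $\mathbb ES_0=\alpha$, two tasks remain. We must bound the expected increments in (5), and we must show that few Simes rejections leave $H_J>0$.

### 3.1 Case I: The Bulk

In the bulk the expected increments are nonpositive. This is the monotonicity behind Wei's maximal inequality.

**Lemma 1 (Wei, 2026).** *If $H$ is a bounded, nonnegative, nonincreasing function of an even convex function of $g$, then $\mathbb E[H(M_{k+1}-M_k)]\le0$.*

For an arbitrary matrix, $M$ can miss a Simes crossing by a factor of $e$. The next lemma, which is the main new step, removes this loss. Let $B$ be the event that a crossing in the bulk is missed:
$$B=\Big\{\max_{k\le k_0}M_k<1-3s,\quad T_k\ge1-2s\text{ for some }k<k_0\Big\}.$$

**Lemma 2 (Missed Crossings).** $\;\mathbb P[B]\le C\alpha\,(s+Q/s^2)$.

The bulk may contain arbitrarily many scales, so a small bound at each scale would not suffice. We first bound the quadratic variation of $(M_k)$, which limits the expected number of sharp drops. We then show that a drop of a given size is much rarer than a drop of half that size.

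The switch from $M$ to $T$ also costs little.

**Lemma 3 (Switching).** *If $k_0\ge1$ and $H=\chi(\max_{k\le k_0}M_k)$, then $\mathbb E[H(T_{k_0}-M_{k_0})]\le\alpha\,(60r/s+Q)$.*

### 3.2 Case II: The Edge

Convexity is not available at the edge. We instead follow the positive regression argument of Benjamini and Yekutieli (2001) and bound the amount by which it fails. As $X_i$ increases, $|X_j|$ decreases only if $X_j$ has the sign opposite to $\rho_{ij}$. Far in the tail, such a statistic either moves slowly or is unlikely to be significant.

**Lemma 4 (Edge Increments).** *Suppose one of the following holds.*

- *(a) $|\rho_{ij}|\le r$ for all $i\ne j$, and either $k_0=0$ or $\omega(b_{k_0})\le r^2$. Set $\gamma=r$.*
- *(b) $b_N\ge e$ and $b_{k_0}\ge b_N/2$. Set $\gamma=(\log b_N)/b_N$.*

*If $S_j$ is the term $T_k$ of the list, with $k_0\le k<N$, then $\mathbb E[H_j(T_{k+1}-T_k)]\le C\alpha\gamma/s^2$.*

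If $T_k\ge1-2s$ for some $k\le N$, then either $H_J=0$ or $B$ occurs. Taking expectations in (5) and applying the four lemmas yields the following bound.

**Proposition 2 (Combined Bound).** *Under either condition of Lemma 4,*
$$\mathbb P\Big[\max_{k\le N}T_k\ge1-2s\Big]\le\alpha\Big\{1+Cs+\frac{CQ}{s^2}+\frac{C\gamma\,(b_N-b_{k_0})}{s^3}\Big\}.$$

Theorem 1 follows by choosing $k_0$ so that no line is ever crowded; see Section A.6.

## 4 A Generalization to Homogeneous Models

Call $\Sigma$ *homogeneous* if, for all $i$ and $j$, some permutation of the indices preserves $\Sigma$ and maps $i$ to $j$. Examples are stationary fields on a discrete torus or on any finite group, and balanced nested designs. For such matrices, neighborhoods of strong correlation may have any size $o(n)$.

**Theorem 2 (Size in Homogeneous Models).** *For every $\varepsilon>0$ there is $\delta>0$ such that every homogeneous correlation matrix with $n^{-2}\sum_{i,j}\rho_{ij}^2\le\delta$ satisfies*
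$$F_\Sigma(\alpha)\le(1+\varepsilon)\,\alpha\qquad\text{for all }0<\alpha<1 .$$

The additional ingredient is a sharp threshold. By Gaussian isoperimetry, as $X_i$ increases through a short window, its strongly correlated neighbors pass from being negligible to forcing a rejection. Homogeneity places this window at the same location for every $i$, and we use it as the edge. The proof is in Section A.7.

## 5 Discussion

### 5.1 Why Both Ranges Are Needed

Convexity alone loses a constant. If all $p$-values are equal and small, then $\sup_bM(b)=e^{-1}\sup_bR(b)$, which is the source of the factor $e$ in (3). A single very small $p$-value has the same effect at the edge.

Approximate monotonicity alone also fails. Its error per unit of $b$ is bounded by a multiple of $(\log b)/b$, which is not integrable. We therefore use it only on a short window.

### 5.2 Limits of the Result

We do not prove the exact inequality $F_\Sigma(\alpha)\le\alpha$. The constant $C$ is large, and we have not optimized it or the exponent $1/8$, so Theorem 1 is not a numerical correction for practical use. The proof of Theorem 2 uses homogeneity, because otherwise different tests can have edges at widely separated scales. Lemma 1 uses the symmetry of two-sided tests, and we make no claim about one-sided tests.

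## 6 Conclusion

For two-sided Gaussian tests, the Simes test is asymptotically valid at every level when correlations vanish, however slowly. In homogeneous models it is enough that they vanish in mean square. Two natural next steps are to remove homogeneity from Theorem 2 and to remove the error term from Theorem 1.

## A Proofs

We first record some facts about $\psi$. For $x>0$, $\psi'(x)=\Phi'(x)/\bar\Phi(x)\ge x$. Moreover $0<\psi''<1$, since $\psi''=\psi'(\psi'-x)$ and $1-\psi''(x)$ is the variance of a standard normal variable conditioned to exceed $x$.

Put $\mu(y)=\psi'(x(y))$. Then $\mu(0)^2=2/\pi$ and $0<(\mu^2)'<2$. Together with convexity, this gives, for $y\ge b\ge0$ and $y'\ge0$,
$$\frac{\mu(y')}{\mu(y)}\le\sqrt{1+\pi(y'-b)_+},\qquad x(y)\,\mu(y)\ge y.\tag{6}$$
Along the $i$th line, each $Y_j$ is locally Lipschitz in $y$, and
$$\Big|\frac{dY_j}{dy}\Big|=|\rho_{ij}|\,\frac{\mu(Y_j)}{\mu(y)}.\tag{7}$$
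All statements about derivatives along a line hold for almost every $y$.

### A.1 Proofs of Proposition 1 and Lemma 1

For $t\le b$ we have $R(t)\ge e^{t-b}R(b)$. Under the assumption of part 1, this gives $R\ge e^{-2s}\ge1-2s$ on $[b_k,b_{k+1}]$, and $T_k$ is an average of $R$ over that interval. Part 2 rearranges the identity $M_k=(1-e^{-s})T_k+e^{-s}M_{k+1}$.

For Lemma 1, $H$ is a mixture of indicators of symmetric convex sets $K$. Marginals of log-concave functions are log-concave (Prékopa, 1973). Hence $x\mapsto\mathbb P[g-X_iu_i+xu_i\in K]$ is even and log-concave, and so is nonincreasing on $[0,\infty)$. Thus $m_H$ is nonincreasing, and (4) gives the claim. ∎

### A.2 A Supporting Lemma

Let $\kappa(t)=e^{2t}$ for $t\le0$ and $\kappa(t)=1+2t$ for $t>0$. Define
$$W_k=\omega(b_k)\sum_j\kappa(Y_j-b_k),\qquad \Delta_k=M_k-M_{k+1}.$$
Note that $R(b_k)\le W_k$ and $2M_k\le W_k$.

**Lemma A.1.**

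1. *If $M_0,\dots,M_k\le1$, then $W_k\le4.5$.*
2. *Let $k\le k_0$ and $y\ge b_k$. Wherever the $i$th line is not crowded and $W_k\le6$, the derivatives of $W_k$, $M_k$ and $\Delta_k$ along the line are at most $30r$ in absolute value.*

*Proof.* Since $\kappa(t)=4\int_0^\infty e^{-2v}(t+v)_+\,dv$, we have
$$W_k=4\int_0^\infty e^{-v}M(b_k-v)\,dv .$$
For $0\le b\le b_k$, $M(b)\le e^sM_{\lfloor b/s\rfloor}\le e^s$. For $b<0$, $M(b)=e^b(M_0+\alpha|b|)\le1$. Hence $W_k\le4e^s\le4.5$.

For part 2, each of the three statistics has the form $\omega(b_k)\sum_jf(Y_j-b_k)$ with $|f'|\le\kappa'$. Also
$$\kappa'(t)\sqrt{1+\pi t_+}\le3\sqrt{\kappa(t)\min\{\kappa(t),1\}}\le3\kappa(t).$$
Use (6) and (7), and apply the Cauchy–Schwarz inequality to the indices with $|\rho_{ij}|>r$. Each derivative is then at most $3rW_k+3\sqrt{W_kP}$ in absolute value, where
$$P=\omega(b_k)\sum_{j:|\rho_{ij}|>r}\min\{\kappa(Y_j-b_k),1\}=2\int_0^\infty e^{-v}R^i(b_k-v)\,dv .$$
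The line is not crowded, and $R^i(b)\le R^i(0)$ for $b<0$. Therefore $P\le2r^2$, and the bound is at most $3r(6+\sqrt{12})\le30r$. ∎

### A.3 Proof of Lemma 2

*Step 1: quadratic variation.* The inequality $e^t-1\ge t+t_+^2/2$ gives
$$e^{-M_{k+1}}-e^{-M_k}\ge e^{-M_k}\Delta_k+\tfrac12e^{-M_k}(\Delta_k)_+^2 .$$
By Lemma 1 with $H=e^{-M_k}$, the first term on the right has nonnegative mean. Summing over $k$,
$$\sum_k\mathbb E\big[e^{-M_k}(\Delta_k)_+^2\big]\le2\,\mathbb E[1-e^{-M_0}]\le2\alpha .$$
Let $h=s^2/4$ and $G_k=\min\{\Delta_k-h,\ 5-W_k\}$. On $\{G_k>0\}$ we have $\Delta_k>h$ and $M_k<5/2$. Hence
$$\sum_k\mathbb P[G_k>0]\le2e^{5/2}\alpha/h^2.\tag{8}$$

*Step 2: larger drops are much rarer.* Fix $k<k_0$ and $t\in[0,h]$, and put $\eta=30rs<1$. Consider the even functions
$$H=1\{G_k>t\},\qquad H'=1\{t<G_k\le t+\eta\}.$$
Let $y\ge b_k$, and suppose the $i$th line is not crowded on $[y,y+s]$. If $G_k>t+\eta$ at $g_i(y)$, then $W_k<5$ there. By Lemma A.1, $W_k$ stays below $6$ on $[y,y+s]$ and $G_k$ changes by at most $\eta$. So $G_k>t$ at $g_i(y+s)$. On every such uncrowded segment, therefore,
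$$H(g_i(y))-H(g_i(y+s))\le H'(g_i(y)).$$
On a crowded segment the left side is at most $1$. Write $q_k=\mathbb E\,q(b_k,b_{k+1}+\Gamma)$. By (4),
$$h\,\mathbb P[G_k>t]\le\mathbb E[H\Delta_k]\le\mathbb E[H'M_k]+\alpha q_k\le\tfrac52\,\mathbb P[t<G_k\le t+\eta]+\alpha q_k .$$
Integrating over $t\in[0,h]$,
$$h^2\,\mathbb P[G_k\ge h]\le\tfrac52\,\eta\,\mathbb P[G_k>0]+h\alpha q_k.\tag{9}$$

*Step 3: conclusion.* On $B$, Proposition 1 gives $\Delta_k\ge s(1-e^{-s})\ge2h$ for some $k<k_0$, and Lemma A.1 gives $W_k\le4.5$. Thus $G_k\ge h$. By (8) and (9),
$$\mathbb P[B]\le\frac{C\alpha\eta}{h^4}+\frac{\alpha Q}{h}\le C\alpha\Big(\frac r{s^7}+\frac Q{s^2}\Big).$$
Since $r=s^8$, the lemma follows. ∎

### A.4 Proof of Lemma 3

Let $b=b_{k_0}$. The function $H$ vanishes near any point where $\max_{k\le k_0}M_k>1$. At all other points, $W_k\le4.5$ for every $k\le k_0$. By Lemma A.1, $H$ is therefore $(30r/s)$-Lipschitz on every uncrowded segment with $y\ge b$.

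By (4),
$$\mathbb E[H(T_{k_0}-M_{k_0})]=\alpha\,\mathbb E\big[m_H(b+\xi+\xi')-m_H(b+\xi+\xi'')\big].$$
Both arguments lie in $[b,\,b+s+\Gamma]$, and $\mathbb E|\xi'-\xi''|\le2$. Uncrowded lines contribute at most $60\alpha r/s$, and crowded lines at most $\alpha Q$. ∎

### A.5 Proof of Lemma 4

Let $\Lambda=\max_{l\le j}S_l$ and $H=\chi(\Lambda)$. By (4), it suffices to show that
$$m_H(y+s)-m_H(y)\le C\gamma/s^2\qquad\text{for }y\ge b_k.$$
Along a line, $H$ can change only where $\Lambda\le1$. There, $dH/dy$ is at most $1/s$ times the largest rate of decrease among the statistics in $\Lambda$.

Where $\Lambda\le1$, we have
$$R(b_l)\le5\qquad\text{for all }l\le k.\tag{10}$$
Indeed, $R(0)=\alpha$. For $1\le l\le k_0$, $R(b_l)\le W_l\le4.5$. For $l>k_0$, $R(b_l)\le e^sT_{l-1}\le e^s$.

Fix the $i$th line. For each test $a$, let $v_a=(-dY_a/dy)_+$ be the speed at which it recedes. Note that $v_i=0$.

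*Condition (a).* Only tests with $Y_a\in[b_l,b_l+s]$ affect the derivative of $T_l$. By (6) and (7), they have $v_a\le2r$. By (10), $T_l$ decreases at rate at most $20r/s$.

If $k_0\ge1$, no line is crowded, so each $M_l$ changes at rate at most $30r$ by Lemma A.1. Thus $dH/dy\le Cr/s^2$, which is more than enough.

*Condition (b).* Let $\tilde X_a=Z_a+\rho_{ia}x(y)$ be the value of the $a$th statistic on the line. If $v_a>0$, then $\rho_{ia}\tilde X_a<0$, and hence $|Z_a|=|\tilde X_a|+|\rho_{ia}|x(y)$. Convexity, (7) and (6) give
$$\psi(Z_a)\ge Y_a+\mu(Y_a)|\rho_{ia}|\,x(y)=Y_a+v_a\,x(y)\mu(y)\ge Y_a+v_a\,y .$$
Put $A=\log b_N\ge1$. It follows that
$$\omega(b_l)\sum_av_a\,1\{Y_a\ge b_l\}\le\frac{A\,R(b_l)+U_l}{y},\qquad U_l=\omega(b_l)\sum_a\big(\psi(Z_a)-b_l-A\big)_+ .$$
The rates of decrease of $M_l$ and $T_l$ are at most $2/s$ times the left side. By (10) and $y\ge b_N/2$,
$$\frac{dH}{dy}\le\frac4{s^2b_N}\Big(5A+\sum_{l=0}^NU_l\Big).$$
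Each $Z_a$ is centered Gaussian with variance at most one, so $\mathbb EU_l\le\alpha e^{-A}\le1/b_N$. Therefore $\sum_l\mathbb EU_l\le2/s$. Integrating over $[y,y+s]$ and taking expectations proves the claim. ∎

### A.6 Proof of Theorem 1

If $r>10^{-8}$, the bound follows from (3) once $C\ge18$. If $\alpha>e^{-s}$, it follows from $F_\Sigma(\alpha)\le1\le e^s\alpha$. We may thus assume the conventions of Section 2.

Take $N=\lceil L/s\rceil$. Let $k_0$ be the largest $k\ge1$ with $D\,\omega(b_k)\le r^2$, or $0$ if there is none. If $k_0\ge1$, no line is crowded, so $Q=0$ in all cases. Since $\omega(b)=e^{b-L}$,
$$b_N-b_{k_0}\le\log(D/r^2)+2s .$$
By Proposition 1, a Simes rejection implies $\max_{k\le N}T_k\ge1-2s$.

In case (a), condition (a) of Lemma 4 holds, and
$$\gamma\,(b_N-b_{k_0})/s^3\le s^5\big(16\log(1/s)+2s\big)\le Cs .$$

In case (b), $b_N\ge\log n\ge e$, and $t/\log t$ is increasing on $[e,\infty)$. Hence
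$$b_N-b_{k_0}\le3\log(D/r)\le3s^4\,b_N/\log b_N .$$
So condition (b) of Lemma 4 holds, and $\gamma\,(b_N-b_{k_0})/s^3\le3s$.

In both cases Proposition 2 gives $F_\Sigma(\alpha)\le\alpha(1+Cs)$. ∎

### A.7 Proof of Theorem 2

Fix $r\le10^{-8}$. Take any sequence of homogeneous matrices whose mean squared correlation tends to zero, and any sequence of levels. It suffices to prove that $\limsup F_\Sigma(\alpha)/\alpha\le1+Cs$, because $r$ can then be sent to zero. As before, we may assume $\alpha\le e^{-s}$. All limits below are along this sequence, with $r$ fixed.

By homogeneity, it is enough to study the first line. Let $I=\{j:|\rho_{1j}|>r\}$ and $\tau=|I|/n$. All rows have the same sum of squares, so $\tau\to0$. For $j\in I$, put
$$A_j(x)=\operatorname{sign}(\rho_{1j})\,Z_j+|\rho_{1j}|\,x .$$
With $c=r^2/2$, define the event
$$\mathcal E_x=\Big\{\frac\alpha n\,\#\{j\in I:A_j(x)\ge z\}\ge c\,e^{-\psi(z)}\ \text{ for some }z\in[0,x]\Big\}.$$

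*Step 1: a sharp threshold.* These events increase with $x$. They are certain for large $x$, since $A_1(x)=x$. Let $x_*=\inf\{x\ge0:\mathbb P[\mathcal E_x]\ge1/2\}$.

Each $Z_j$ is $1$-Lipschitz in $g$, so the $t$-neighborhood of $\mathcal E_x$ lies in $\mathcal E_{x+t/r}$. The Gaussian isoperimetric inequality (Borell, 1975) states that the $t$-neighborhood of a set of measure $\Phi(a)$ has measure at least $\Phi(a+t)$. Therefore
$$\mathbb P[\mathcal E_x]\le\bar\Phi\big(r(x_*-x)\big)\ \ (x<x_*),\qquad \mathbb P[\mathcal E_x^c]\le\bar\Phi\big(r(x-x_*)\big)\ \ (x>x_*).\tag{11}$$

The events $\mathcal E_{x_*+1}$ and $\{X_1\ge x_*+1\}$ are independent. On their intersection, the Simes test applied to $(p_j)_{j\in I}$ rejects at level $\alpha\tau/c$. By (3), $\bar\Phi(x_*+1)/2\le e\tau/c$. Hence $x_*\to\infty$.

*Step 2: the edge.* Put $d=\sqrt{x_*}$, and choose
$$k_0=\lfloor\psi(x_*-2d)/s\rfloor,\qquad N=\lceil\psi(x_*+2d)/s\rceil .$$
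Since $\psi(x)\sim x^2/2$ and $\psi'(x)\sim x$, we have $b_N\sim x_*^2/2$ and $b_N-b_{k_0}=O(x_*^{3/2})$. Condition (b) of Lemma 4 eventually holds, and $\gamma\,(b_N-b_{k_0})\to0$.

*Step 3: crowding.* Suppose the line is crowded at some $y''\in[y,y']$, at the level $b=\psi(z)$ with $z\ge0$. Then either the tests with $A_j(x(y''))\ge z$ or those with $A_j(x(y''))\le-z$ contribute at least $c$ to $R^1(b)$.

In the first case, $\mathcal E_{x(y')}$ occurs.

In the second case, these tests have $|Z_j|\ge z+r\,x(y)$. Since $\psi$ is superadditive on $[0,\infty)$, they satisfy $\psi(Z_j)\ge b+\psi(r\,x(y))$. Rescale each $Z_j$ to unit variance, replacing any that vanish identically by independent standard normal variables. This does not decrease $|Z_j|$. The Simes test on the rescaled variables indexed by $I$ then rejects at level $(\alpha\tau/c)\,e^{-\psi(rx(y))}$. By (3),
$$q(y,y')\le\mathbb P[\mathcal E_{x(y')}]+(e\tau/c)\,e^{-\psi(r\,x(y))}.$$

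The series $\sum_ke^{-\psi(r\,x(b_k))}$ converges, and its sum depends only on $r$. Eventually, for all $k\le k_0$, we have $x(b_{k+1}+\Gamma)\le x_*-d$ unless $\Gamma>x_*$. By (11) and $k_0=O(x_*^2)$,
$$Q\le(k_0+1)\big\{\bar\Phi(rd)+\mathbb P[\Gamma>x_*]\big\}+O(\tau)\to0 .$$
Proposition 2 now gives
$$\mathbb P\Big[\max_{k\le N}T_k\ge1-2s\Big]\le\alpha\,\big(1+Cs+o(1)\big).\tag{12}$$

*Step 4: beyond the edge.* For $k>N$, let $V_k=1\{T_l<1-2s\text{ for all }l<k\}$. By Markov's inequality and (4), the probability that $k$ is the first index with $T_k\ge1-2s$ is at most
$$2\,\mathbb E[V_kT_k]\le2\alpha\sup_{y\ge b_k}m_{V_k}(y).$$

Suppose $\mathcal E_{x(b_k)-1}$ occurs, with witness $z$. Then $c\,e^{-\psi(z)}\le\tau$, so $z\to\infty$ uniformly. At every $y\ge b_k$, the witnessing tests have $A_j(x(y))\ge z+r$. For $b=\psi(z+r)\in[s,b_k]$, it follows that at the point $g_1(y)$,
$$R(b)\ge c\,e^{\psi(z+r)-\psi(z)}\ge c\,e^{rz}\ge1$$
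eventually. By Proposition 1, $V_k(g_1(y))=0$.

By (11), the total contribution of all $k>N$ is therefore at most
$$2\alpha\sum_{k>N}\bar\Phi\big(r\,(x(b_k)-1-x_*)\big).$$
Every term has $x(b_k)\ge x_*+2d$, and each interval $[x,x+1]$ in this range contains $O(x)$ of the points $x(b_k)$. The contribution is thus $o(\alpha)$.

Combining this with (12) and Proposition 1 gives $F_\Sigma(\alpha)\le\alpha(1+Cs+o(1))$. ∎
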